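\documentclass[oneside,11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\oev}{o_{\mathrm{even}}}
\newcommand{\ood}{o_{\mathrm{odd}}}
\newcommand{\I}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\title[Real sextics with non-real nodes]
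{A short proof of the classification of\\ real sextics with non-real nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P25 (primary), 14H50, 14J28}

\begin{document}

\begin{abstract}
We give a shorter proof of J.~Josi's rigid isotopy classification of real
irreducible plane sextics whose singular points are non-real nodes.
Each pair of nodes determines a vector of square $-1$ in the dual of each of two
hyperbolic lattices, and we treat these lattices one at a time.
This removes the need for the theory of involutions with condition.
\end{abstract}

\maketitle

\section*{Introduction}

The rigid isotopy classes of non-singular real plane sextics were determined by
V.~Nikulin~\cite{N79} in 1979. In 2017, J.~Josi~\cite{Josi,Thesis} extended the
classification to irreducible sextics with non-real nodes. His proof rests on
Nikulin's general classification of involutions with condition~\cite{N83}.
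This article proves Josi's two main theorems in full without that theory.

Throughout, a \emph{real sextic} is a real irreducible curve $C\subset\CP^2$ of
degree six whose singular points are $m\ge0$ pairs of non-real nodes.
A \emph{rigid isotopy} is a path of such curves with $m$ fixed.

\subsection*{Statement of the results}
A rigid isotopy preserves the following data.
\begin{itemize}
\item \emph{The isotopy type} of $\RR C\subset\RP^2$. We write $l$ for the number
of ovals, and $\oev$ and $\ood$ for the numbers of ovals surrounded by an even,
respectively odd, number of other ovals.
\item \emph{The dividing type.} The curve is \emph{dividing}, or of type~I, if
$\RR C$ cuts the normalization $\tilde C$ into two halves. Otherwise it is of
type~II.
\item \emph{The number $r$ of crossing pairs}, in type~I. A pair of nodes is
\emph{crossing} if each of its nodes has one branch in each half.
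\end{itemize}

\begin{introthm}[Josi]\label{thm:1}
Two real sextics with $m$ pairs of nodes are rigidly isotopic if and only if
these data agree.
\end{introthm}

Now prescribe $m$, an isotopy type, a dividing type and, in type~I, an integer
$0\le r\le m$. Consider four conditions.
\begin{enumerate}
\item \emph{Smoothing.} The isotopy type is realized by a non-singular sextic,
dividing if the prescribed type is~I with $r=0$ and non-dividing otherwise.
\item \emph{Harnack's bound.} We have $l\le 11-2m$, strictly in type~II.
\item \emph{Arnold's congruence.} In type~I, $\oev-\ood\equiv 9-2r\pmod 4$.
\item \emph{Unnested ovals.} In type~I, if $\ood=0$ then $l=9-2r$.
\end{enumerate}

\begin{introthm}[Josi]\label{thm:2}
The prescribed data belong to a real sextic if and only if they satisfy
\textup{(1)--(4)}.
\end{introthm}

The resulting $78$ dividing and $125$ non-dividing classes are tabulated
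in~\cite{Josi}.

\subsection*{Organization of the paper}
Section~\ref{sec:periods} recalls the period theory of double planes and the
non-singular case, which are also the starting point of~\cite{Josi}.
No result of~\cite{Josi} is assumed.
Section~\ref{sec:walls} reduces the problem to lattices by a condensed form of
Josi's reflection argument.

Section~\ref{sec:topology} reads off the dividing type and the crossing pairs
together, from one homology class. This replaces the Smith sequence and the
perturbation of individual pairs of nodes used in~\cite{Josi}.

The main simplification is in Section~\ref{sec:frames}. The nodes determine a
tuple of vectors over $\FF_2$, which we call a frame, and a lift of this frame to
each of two lattices. The two lifts can be chosen independently, and one
statement (Theorem~\ref{thm:lift}) governs both. Besides three standard facts on
discriminant forms, its proof uses the strong approximation theorem.

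Section~\ref{sec:proofs} deduces Theorems~\ref{thm:1} and~\ref{thm:2}.
The boundary case~(4), which takes a computation of $2$-adic discriminants
in~\cite{Josi}, is settled by writing down at most five vectors.

\section{Double planes and their periods}\label{sec:periods}

The complex theory recalled here is due to D.~Morrison~\cite{Morrison} and to
Morrison and M.~Saito~\cite[\S4]{MS}; see also A.~Degtyarev~\cite[\S3]{Degt}.
We write $L$ for the even unimodular lattice of signature $(3,19)$.
A \emph{root} is a vector of square $-2$, and $R_y$ is the reflection in
$y^\perp$. A lattice is \emph{hyperbolic} if its signature is $(1,n-1)$ with
$n\ge1$.

\subsection{Complex sextics}\label{sec:complex}
Let $C$ be an irreducible nodal sextic, $V$ the blow-up of $\CP^2$ at its nodes,
and $\eta\colon X\to V$ the double covering branched along the strict transform
$\tilde C$, with deck transformation $\tau$. Then $X$ is a K3 surface and
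$H^2(X;\ZZ)\cong L$. The preimage of a line has a class $h$ with $h^2=2$.
The classes of the curves over the nodes form a set $\sigma$ of pairwise
orthogonal roots in $h^\perp$. Because $C$ is irreducible, the sublattice $S$
spanned by $h$ and $\sigma$ is primitive \cite[Lemma~4.1]{MS}.

Conversely, fix $h$ and $\sigma$ in $L$ with these properties. A \emph{marking}
of a K3 surface is an isometry of its second cohomology with $L$ under which $h$
is nef and $\sigma$ is the set of classes of smooth rational curves orthogonal
to $h$. Let $\Omega$ be the set of lines $[\omega]$ in $S^\perp\otimes\CC$ such
that $\omega^2=0$, $\omega\cdot\bar\omega>0$, and all roots orthogonal to $h$
and $\omega$ lie in $\pm\sigma$.

\begin{theorem}[\cite{Morrison,MS}]\label{thm:moduli}
The period map makes $\Omega$ a fine moduli space of marked K3 surfaces.
The systems $|h|$ map the universal family to a bundle of projective planes, and
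present each fibre as the surface $X$ of an irreducible sextic with $|\sigma|$
nodes.
\end{theorem}

\subsection{Real sextics}
For a real sextic, complex conjugation has two lifts to real structures on $X$.
Let $c$ be one of them, $X^c$ its fixed locus, $\phi=c^*$, and
$L_\pm=\ker(\phi\mp1)$. We have $\phi h=-h$, and we can label
\begin{equation}\label{eq:pairs}
\sigma=\{s_1',s_1'',\dots,s_m',s_m''\}\quad\text{with}\quad\phi s_i'=-s_i''.
\tag{P}
\end{equation}
A \emph{smoothing} of $C$ is a nearby non-singular real sextic. It has the same
isotopy type as~$C$.

\begin{lemma}\label{lem:smoothing}
For either lift, smoothing preserves the isomorphism class of $(L,h,\phi)$.
\end{lemma}

\begin{proof}
The two double planes are equivariantly diffeomorphic away from small balls
around the nodes. By simultaneous resolution~\cite{Atiyah}, the diffeomorphism
extends over the preimage of each ball. Choose the extension at one node of each
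pair and transport it to the other node by $c$. The class $h$ is preserved, since
it comes from a line missing the balls.
\end{proof}

\begin{theorem}[Nikulin {\cite[\S3.10]{N79}}]\label{thm:smooth}
For a non-singular real sextic, $L_+$ is hyperbolic and
$L_+^*/L_+\cong(\ZZ/2)^a$ for some $a$. For exactly one of the two lifts,
\begin{equation}\label{eq:star}
L_+\oplus\ZZ h\text{ is primitive in }L
\quad(\text{equivalently, }h\cdot L_-=\ZZ).\tag{$*$}
\end{equation}
Choose this lift, and let $\rho$ be the rank of $L_+$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Two such curves have isomorphic triples $(L,h,\phi)$ if and only if they
have the same isotopy type and dividing type.
\item If $l>0$, then $X^c$ is the preimage of the non-orientable one of the two
regions of $\RP^2$ bounded by $\RR C$, and $a=11-l$, $\rho=a+2\ood$.
If $l=0$, then $X^c=\emptyset$ and $\rho=a=10$.
\end{enumerate}
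\end{theorem}

By Lemma~\ref{lem:smoothing}, property~\eqref{eq:star} also singles out a lift
for a nodal real sextic. We always use that lift.

\begin{definition}
A \emph{homological type} is a quadruple $(L,h,\phi,\sigma)$, where $h$ and
$\sigma$ are as in \S\ref{sec:complex} and $\phi$ is an isometric involution such
that $\phi h=-h$, the lattice $L_+$ is hyperbolic, and \eqref{eq:pairs} and
\eqref{eq:star} hold. Isomorphisms are allowed to permute $\sigma$.
\end{definition}

Thus every real sextic has a homological type. Fix one, and let
$\Omega_\phi\subset\Omega$ be the fixed locus of
$[\omega]\mapsto[\phi\bar\omega]$. Markings of real sextics of this type are
required to take $c^*$ to $\phi$.

\begin{prop}\label{prop:periods}
The periods of the marked real sextics of this type are exactly the points of
$\Omega_\phi$. Sextics whose periods lie in one component of $\Omega_\phi$ are
rigidly isotopic.
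\end{prop}

\begin{proof}
Conjugate the complex structure of the universal family and compose its marking
with $\phi$. The result is a marked family with period map
$[\omega]\mapsto[\phi\bar\omega]$. By Theorem~\ref{thm:moduli}, the fibres over
$\Omega_\phi$, and only these, carry a real structure inducing $\phi$. This
structure is unique and varies continuously. It preserves $|h|$, so the plane
and the branch curve are real, and the nodes are non-real by~\eqref{eq:pairs}.
Over a path in $\Omega_\phi$ the bundle of real planes is trivial, and the branch
curves form a rigid isotopy. The choice of coordinates at its ends is immaterial
because $\mathrm{PGL}_3(\RR)$ is connected.
\end{proof}

From now on we replace each pair of roots by the vectors
\[
e_i=\tfrac12(s_i'-s_i''),\qquad f_i=\tfrac12(s_i'+s_i'').
\]
These $2m$ vectors are pairwise orthogonal and have square $-1$. They satisfy
$\phi e_i=e_i$ and $\phi f_i=-f_i$.

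\section{Reduction to homological types}\label{sec:walls}

The next proposition and the idea of its proof are Josi's \cite[\S2]{Josi}.
Degtyarev and I.~Itenberg~\cite{DI} have since extended the uniqueness to all
non-real simple singularities.

\begin{prop}\label{prop:type}
Each homological type is realized by exactly one rigid isotopy class.
\end{prop}

\begin{proof}
Let $G$ be the automorphism group of the type. By
Proposition~\ref{prop:periods}, it suffices to show that $\Omega_\phi$ is
non-empty and that $G$ permutes its components transitively.

The lattices $K_\pm=L_\pm\cap S^\perp$ are hyperbolic; let $\HH_\pm$ be the
spaces of positive lines in $K_\pm\otimes\RR$. A point of $\Omega_\phi$ has the
form $[\omega_++\I\omega_-]$ with $\omega_\pm\in K_\pm\otimes\RR$ of square $1$,
determined up to a common sign. The element $-\phi\in G$ changes the sign of
$\omega_+$ alone. Hence $\Omega_\phi/\br{-\phi}$ is the complement in
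$\HH_+\times\HH_-$ of the locally finite family of sets $d^\perp$, where
$d\notin\pm\sigma$ is a root orthogonal to $h$.

As $S$ is primitive, the projections $d_\pm$ of $d$ to $K_\pm\otimes\QQ$ do not
both vanish, so this complement is non-empty. The set $d^\perp$ has codimension
one only if, for some sign $\epsilon$, we have $d_{-\epsilon}=0$ and
$w=d_\epsilon$ has negative square. It is enough to realize the reflection in
each such wall by an element of $G$.

Write $d=w+\sum(\lambda_ie_i+\mu_if_i)$. Then
$\lambda_i+\mu_i=-d\cdot s_i'\in\ZZ$. The vector $d-\epsilon\phi d\in L$ equals
$\sum\mu_i(s_i'+s_i'')$ or $\sum\lambda_i(s_i'-s_i'')$, so by primitivity all
$\lambda_i$ and $\mu_i$ are integers. Since
$\sum(\lambda_i^2+\mu_i^2)=2+w^2<2$, there are two cases.
If $d=w$, take $R_w\in G$. Otherwise $w^2=-1$ and
$d-w\in\{\pm e_i,\pm f_i\}$ for some $i$. These four vectors are congruent
modulo $L$, so $w\pm e_i$ are orthogonal roots of $L$. The isometry
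$R_{w+e_i}R_{w-e_i}=R_wR_{e_i}$ commutes with $\phi$, fixes $h$, and acts on
$\sigma$ by exchanging $s_i'$ and $s_i''$. It is the required element of $G$.
\end{proof}

\section{Reading the dividing type from homology}\label{sec:topology}

Homology in this section has coefficients in $\FF_2$ and is identified with
cohomology. We use the cycle introduced by V.~Arnold~\cite{Arnold} and a covering
branched along the real part, as in the work of O.~Viro~\cite{Viro}.

\begin{prop}\label{prop:dividing}
Let $C$ be a real sextic with $l>0$, and let $I\subset\{1,\dots,m\}$. Then
$[X^c]=\sum_{i\in I}(s_i'+s_i'')$ if and only if $C$ is dividing and $I$ is its
set of crossing pairs.
\end{prop}

\begin{proof}
Suppose that $C$ is dividing, with crossing set $I$. The region $\eta(X^c)$ and a
half $\tilde C_+$ form a cycle $Z$ in $V$. In the pull-back of $Z$, the half
$\tilde C_+$ is counted twice, so $\eta^*[Z]=[X^c]$. An exceptional curve of $V$
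meets $Z$ transversally, once for each branch of the node that lies in
$\tilde C_+$. The intersection number is therefore odd exactly for the crossing
nodes. Expanding $[Z]$ in the basis given by a line and the exceptional curves,
we get
\[
[X^c]=\epsilon h+\sum_{i\in I}(s_i'+s_i''),\qquad\epsilon\in\FF_2 .
\]
The surface $X^c$ is oriented by a real holomorphic $2$-form, so its class comes
from $L_+$. So does $s_i'+s_i''\equiv2e_i$, whereas $h$ does not,
by~\eqref{eq:star}. Hence $\epsilon=0$.

Conversely, assume the equality. Let $F$ be the disjoint union of $X^c$ and the
curves over the pairs in $I$. This smooth surface is $\tau$-invariant and
null-homologous. Since $H^1(X)=0$, there is a unique double covering of
$X\setminus F$ that is non-trivial on every meridian of $F$. By uniqueness,
$\tau$ has a lift $\hat\tau$ to it. Over a point of the $\tau$-fixed curve
$\tilde C\setminus F$, the lift either fixes or exchanges the two sheets, and
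this behaviour is locally constant.

Both behaviours occur. Near a point of $\RR C$, choose coordinates in which $c$
is conjugation and $\tau(u,w)=(u,-w)$. On the small meridian
$(\I t\cos\theta,\I t\sin\theta)$, the map $\tau$ is $\theta\mapsto-\theta$.
On its preimage $\RR/4\pi\ZZ$, the map $\hat\tau$ is $\theta\mapsto-\theta$ or
$\theta\mapsto2\pi-\theta$. In both cases it fixes the sheets over exactly one of
the points $\theta=0,\pi$. So $\tilde C\setminus F$ is disconnected. It differs
from $\tilde C\setminus\RR C$ by finitely many points, hence $C$ is dividing.
The first part now identifies $I$, because $\sigma$ is independent modulo~$2$.
\end{proof}

\section{Frames and their lifts}\label{sec:frames}

\subsection{Discriminant forms}
For a non-degenerate even lattice $N$, the group $A_N=N^*/N$ carries a quadratic
form $q$ with values in $\QQ/2\ZZ$ and a non-degenerate bilinear form $b$ with
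values in $\QQ/\ZZ$. We write $\bar y$ for the class of $y\in N^*$, and $N(k)$
for $N$ with its form multiplied by $k$. As usual, $U$ is the even unimodular
plane and $E_8$ is negative definite. We take three facts from~\cite{N79}
(1.6.1; 1.9.4--1.9.6; 1.12.2).
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} If $N\subset L$ is primitive and $P=N^\perp$, there is an
isomorphism $\gamma\colon A_N\to A_P$ reversing the sign of $q$ such that
$L=\{(y,z)\in N^*\oplus P^*\mid\bar z=\gamma\bar y\}$.
\item\label{N2} If even lattices $K$ and $K'$ have the same signature, the
$p$-part of any isometry $A_K\cong A_{K'}$ is induced by an isometry
$K\otimes\ZZ_p\cong K'\otimes\ZZ_p$, for every prime $p$.
\item\label{N3} Let $T$ be even of signature $(2,20-n)$ with $n\ge1$, and let
$A_T$ be a $2$-group whose minimal number of generators is $k$. Then $T$ embeds
primitively in $L$ if $k<n$, or if $k=n$ and $b(u,u)\ne0$ for some $u\in A_T$ of
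order $2$.
\end{enumerate}
If $2A_N=0$, then $A_N$ is a vector space over $\FF_2$ on which $b(u,u)$ is
linear. Its \emph{characteristic element} $v$ is defined by $b(u,v)=b(u,u)$ for
all $u$.

\subsection{Statement of the lifting theorem}
Let $N\subset L$ be a primitive hyperbolic sublattice with $2A_N=0$.

\begin{definition}
A \emph{frame} in $A_N$ is a linearly independent tuple $x=(x_1,\dots,x_m)$ of
pairwise orthogonal elements with $q(x_i)=1$. A \emph{lift} of $x$ is a tuple of
pairwise orthogonal vectors of square $-1$ in $N^*$ with classes $x_1,\dots,x_m$.
\end{definition}

\begin{theorem}\label{thm:lift}
Let $x$ be a frame in $A_N$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Any two lifts of $x$ differ by an isometry of $L$ that fixes $N^\perp$
pointwise.
\item A lift exists if $\operatorname{rk}N>\dim A_N$, or if $v$ is not in the
span of $x$.
\end{enumerate}
\end{theorem}

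We will apply this to two lattices. Given the triple $(L,h,\phi)$ of a real
sextic, put $M=L_-\cap h^\perp$. By \eqref{eq:star} and \ref{N1} we have an
isomorphism $\gamma\colon A_{L_+}\oplus A_{\ZZ h}\to A_M$. So both $L_+$ and $M$
satisfy the assumptions on $N$. These lattices underlie Nikulin's treatment of
the non-singular case, and the eigenlattices are also examined separately
in~\cite{DI} for curves with empty real part.

\begin{lemma}\label{lem:split}
The sets $\sigma$ that complete $(L,h,\phi)$ to a homological type are exactly
the sets $\{f_i\pm e_i\}$, where $e$ lifts a frame $x$ in $A_{L_+}$ and $f$ lifts
the frame $\gamma x$ in $A_M$.
\end{lemma}

\begin{proof}
Given $\sigma$, apply \ref{N1} to $s_i'=e_i+f_i$. It shows that $e_i\in L_+^*$,
$f_i\in M^*$ and $\bar f_i=\gamma\bar e_i$. The classes $\bar e_i$ are
independent because $S$ is primitive.

Conversely, given $e$ and $f$, the vectors $s_i'=f_i+e_i$ and $s_i''=f_i-e_i$ are
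pairwise orthogonal roots in $h^\perp\subset L$ satisfying~\eqref{eq:pairs}.
Since $|\det S|$ is a power of $2$, it remains to check that $h$ and $\sigma$ are
independent modulo $2L$. Suppose that
$\epsilon h+\sum(\lambda_is_i'+\mu_is_i'')\in2L$. Projection gives
$\sum(\lambda_i-\mu_i)e_i\in2L_+^*\subset L_+$, so $\lambda_i\equiv\mu_i\pmod2$.
Then $\epsilon h+2\sum\lambda_ie_i\in2L$. By~\eqref{eq:star}, $\epsilon$ is even
and $\sum\lambda_ie_i\in L_+$, so the $\lambda_i$ are even too.
\end{proof}

The frames themselves are classified by a case of Witt's theorem for finite
forms (see J.~Wood~\cite{Wood}). We include the short argument.

\begin{lemma}\label{lem:witt}
Let $x$ and $x'$ be frames of length $m$ in $A_N$ such that, for every $I$, we
have $v=\sum_{i\in I}x_i$ if and only if $v=\sum_{i\in I}x_i'$. Then an isometry
of $A_N$ takes $x$ to $x'$.
\end{lemma}

\begin{proof}
Isometries fix $v$, so by induction we may assume $x_i=x_i'$ for $i<k$ and
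$z=x_k+x_k'\ne0$. We must move $x_k$ to $x_k'$ while fixing the earlier elements.
Put $\beta=2b$, with values in $\FF_2$. If $\beta(x_k,x_k')=1$, then $q(z)=1$,
and the isometry $u\mapsto u+\beta(u,z)z$ does this.

Otherwise $q(z)=0$. Neither $x_k$ nor $x_k'$ lies in
$H=\br{v,x_1,\dots,x_{k-1}}$, as the hypothesis would then force $z=0$.
So $x_k\notin H+\br z$, and there is $y$ orthogonal to $H$ and $z$ with
$\beta(x_k,y)=1$. Since $y\perp v$, the value $q(y)$ is an integer. Use the
isometry $u\mapsto u+\beta(u,y)z+\beta(u,z)\bigl(y+q(y)z\bigr)$.
\end{proof}

\subsection{Extending isometries}
In~\cite{Josi} the following fact is deduced from \cite[Theorem~1.14.2]{N79} and
the theory of R.~Miranda and Morrison~\cite{MM}. We prove it directly by the
classical method of M.~Eichler and M.~Kneser, on which those results rely.

\begin{prop}\label{prop:rigid}
Let $K$ and $K'$ be even hyperbolic lattices of the same rank with $4A_K=0$.
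Every isometry $\psi\colon A_K\cong A_{K'}$ is induced by an isometry
$K\cong K'$.
\end{prop}

\begin{proof}
\emph{Rank at most two.} In rank two, dividing the form by the greatest common
divisor of its entries leaves determinant $-1$ or $-2$, hence $U$,
$\br1\oplus\br{-1}$ or $\br1\oplus\br{-2}$. So $K$ is one of
\[
\br2,\quad\br4,\quad U,\quad U(2),\quad U(4),\quad
\br2\oplus\br{-2},\quad\br2\oplus\br{-4},\quad\br4\oplus\br{-4}.
\]
These lattices are distinguished by the group $A_K$ and the values of $q$.
In the diagonal cases, each standard generator of $A_K$ is determined up to sign
by its value of $q$. For $U(2)$ and $U(4)$, the standard generators are, up to
sign, the only isotropic elements of maximal order. So every isometry of $A_K$ is
induced by a signed permutation of the basis that preserves the form of $K$.

\emph{Rank at least three.} Put $K_p=K\otimes\ZZ_p$, and let $G_p$ be the open
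subgroup of $O(K_p)$ that acts trivially on the discriminant group. For odd $p$,
the group $G_p=O(K_p)$ contains a reflection, and the spinor norms of its
rotations are exactly the unit classes \cite[92:5]{OM}.

We claim that $G_2$ contains a rotation of spinor norm $5$. Take a Jordan
splitting $K_2=J_0\oplus J_1(2)\oplus J_2(4)$ with all $J_i$ unimodular. The
lattice $J_0$ is even and so has even rank. Hence some $J=J_i$ has rank at least
two. If $J$ is odd, choose orthogonal $x,z\in J$ of odd square and put $y=x+2z$.
If $J$ is even, choose $x,z\in J$ with $x^2=2$ and $x\cdot z=1$, and put
$y=x+4z$. In both cases $y^2/x^2\equiv5\pmod8$, and the reflections $R_x,R_y$
preserve $K_2$ and agree modulo $4$. As $4A_K=0$, we get $R_xR_y\in G_2$, which
proves the claim.

By \ref{N2} and the Hasse--Minkowski theorem, we may regard $K'$ as a lattice in
$Q=K\otimes\QQ$ and choose $g_p\in O(Q\otimes\QQ_p)$ that map $K_p$ to $K_p'$ and
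induce $\psi$. For almost all $p$ we have $g_p\in G_p$. We are free to multiply
each $g_p$ on the right by an element of $G_p$. By moving $K'$, we can also
multiply all $g_p$ on the left by one element of $O(Q)$.

First make $\det g_2=1$ from the left, and $\det g_p=1$ for odd $p$ from the
right. Since $Q$ is indefinite of dimension at least three, every non-zero
rational number is the spinor norm of a rotation of $Q$ \cite[101:8]{OM}. So from
the left we can turn the spinor norms of all $g_p$ into units, and by a choice of
sign make that of $g_2$ equal to $1$ or $5$. From the right we can then make them
all equal to $1$. For such a space $Q$, rotations of spinor norm $1$ satisfy
strong approximation \cite[104:4]{OM}: there is $g\in O(Q)$ with $g\in g_pG_p$
for all $p$. It maps $K$ to $K'$ and induces $\psi$.
\end{proof}

\begin{corollary}\label{cor:extend}
Let $T\subset L$ be primitive, with $T^\perp$ hyperbolic and $4A_T=0$. Every
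primitive embedding $\iota\colon T\to L$ extends to an isometry of $L$.
\end{corollary}

\begin{proof}
By \ref{N1}, $\iota$ identifies the discriminant forms of $T^\perp$ and
$(\iota T)^\perp$. Realize this identification by Proposition~\ref{prop:rigid},
and glue the resulting isometry to $\iota$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lift}}
We encode lifts as embeddings of a lattice that depends only on the frame, a
device borrowed from \cite[\S1.15]{N79}. Write $\rho=\operatorname{rk}N$ and
$a=\dim A_N$. The form $b$ vanishes on the span of $x$, so $2m\le a\le\rho$.
Let $P$ and $\gamma$ be as in \ref{N1}, let $E=\ZZ^m$ with the form
$-\sum\xi_i^2$, and put
\[
T=\bigl\{(\xi,z)\in E\oplus P^*\bigm|
\bar z=\textstyle\sum\xi_i\,\gamma x_i\bigr\}.
\]
This lattice is even because $x$ is a frame. Its signature is $(2,20-n)$ with
$n=\rho-m\ge1$. It contains $2E\oplus P$ with index $2^m$, so $|A_T|=2^a$.
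Its dual is
\[
T^*=\bigl\{(\tfrac12\zeta,y)\bigm|\zeta\in E,\ y\in P^*,\
\zeta_i\equiv2b(\bar y,\gamma x_i)\bmod2\bigr\},
\]
so $4A_T=0$.

(a) A lift $e$ defines an embedding $T\to L$ by
$(\xi,z)\mapsto\sum\xi_ie_i+z$. Its image is the preimage of $\sum\ZZ e_i$ under
the projection $L\to N^*$. This image is primitive. Indeed, if
$\sum\lambda_ie_i\in N^*$, then pairing with $2e_i\in N$ gives
$2\lambda_i\in\ZZ$, and then $\sum2\lambda_ix_i=0$ gives $\lambda_i\in\ZZ$.
By Corollary~\ref{cor:extend}, the embeddings defined by two lifts differ by an
isometry of $L$. It fixes $P$ pointwise and carries one lift to the other.

(b) As the $x_i$ are independent, every $\zeta\in E$ occurs in $T^*$, and
$E\cap T=2E$. Hence $2A_T=(E+T)/T$ has order $2^m$, and $A_T$ needs exactly
$a-m\le n$ generators. The inequality is strict if $\rho>a$. If $v$ is not in the
span of $x$, choose $u\in A_N$ orthogonal to $x$ with $b(u,u)=b(u,v)\ne0$. For
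$\bar y=\gamma u$, the class of $(0,y)$ in $A_T$ has order $2$ and pairs
non-trivially with itself.

In either case \ref{N3} gives a primitive embedding $T\to L$. Since $P$ is
primitive in $T$, Corollary~\ref{cor:extend} lets us assume that the embedding is
the identity on $P$. By \ref{N1}, its rational extension sends the basis of $E$
to a lift of $x$.\qed

\section{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}\label{sec:proofs}

Put $A=A_{L_+}$ and let $v$ be its characteristic element. By
Lemma~\ref{lem:split}, a real sextic has a frame $x=(\bar e_1,\dots,\bar e_m)$
in $A$.

\begin{prop}\label{prop:dictionary}
If $l>0$, then $v=\sum_{i\in I}x_i$ if and only if $C$ is dividing with crossing
set $I$. If $l=0$, then $v=0$.
\end{prop}

\begin{proof}
As $z$ runs through $L$, its projection $y=\frac12(z+\phi z)$ runs through
$L_+^*$. Arnold's lemma~\cite{Arnold} states that
$z\cdot\phi z\equiv z\cdot[X^c]\pmod2$. Hence, modulo $2$,
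\[
2b(\bar y,v)\equiv2y^2\equiv z\cdot[X^c],\qquad
2b(\bar y,x_i)\equiv z\cdot(s_i'+s_i'').
\]
For $l>0$, apply Proposition~\ref{prop:dividing}. For $l=0$, apply the first
congruence to a smoothing, for which $X^c=\emptyset$.
\end{proof}

In particular, by Lemma~\ref{lem:smoothing}, a smoothing of $C$ is dividing if
and only if $C$ is dividing with $r=0$.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $C$ and $C'$ have the same data. Their smoothings have the same isotopy type
and dividing type. By Lemma~\ref{lem:smoothing} and
Theorem~\ref{thm:smooth}(a), we may identify the two triples $(L,h,\phi)$.
Let $(x,e,f)$ and $(x',e',f')$ be the frames and lifts of the two curves, with
any crossing pairs numbered first. We match these one at a time.

By Proposition~\ref{prop:dictionary} and Lemma~\ref{lem:witt}, an isometry of $A$
takes $x$ to $x'$. It comes from an isometry of $L_+$ by
Proposition~\ref{prop:rigid}. Corollary~\ref{cor:extend}, applied to
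$L_+\oplus\ZZ h$, extends the latter to an isometry of $L$ fixing $h$. So we may
assume $x=x'$.

Theorem~\ref{thm:lift}(a) for $N=L_+$ now moves $e$ to $e'$ and fixes $h$
and~$f$. The same theorem for $N=M$ moves $f$ to $f'$ and fixes $h$ and $e'$.
All three isometries preserve $L_+$, so they commute with $\phi$. The homological
types are therefore isomorphic, and the curves are rigidly isotopic by
Proposition~\ref{prop:type}. The converse is clear.
\end{proof}

Before proving Theorem~\ref{thm:2}, we translate conditions (3) and (4); the
classical facts used here can be found in~\cite{MH}. By Milgram's formula,
$\sum_{u\in A}\exp(\pi\I q(u))$ is non-zero with argument $\pi(2-\rho)/4$.
Replacing $u$ by $u+v$ and using $q(u+v)=q(v)-q(u)$, we get
$2q(v)\equiv2-\rho\pmod4$. For $l>0$ we have $2-\rho=\oev-\ood-9$, so
\emph{condition \textup{(3)} says that $q(v)\equiv r\pmod2$.}

If $\ood=0$, then $\rho=a$. In that case $L_+=2L_+^*$, the lattice
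$\Lambda=L_+^*(2)$ is unimodular and hyperbolic, and $A=\Lambda/2\Lambda$.
The class $v$ consists of the characteristic vectors of $\Lambda$. \emph{Lifts of
frames are then the tuples of pairwise orthogonal roots of $\Lambda$ that are
independent modulo $2$.}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
\emph{Necessity.} We have already seen (1), and (2) is the Harnack--Klein theorem
for the curve $\tilde C$ of genus $10-2m$. In type~I, $v=\sum_{i\in I}x_i$ gives
$q(v)\equiv r$, which is (3). If moreover $\ood=0$, then $\sum_{i\in I}e_i$ is
characteristic in $\Lambda$. Its square $-2r$ is thus congruent modulo $8$ to the
signature $2-a=l-9$. As $1\le l+2r\le11$, either (4) holds or $(l,r)=(1,0)$.
The latter contradicts (1), since a non-singular sextic with one oval is not
dividing~\cite{Rokhlin}.

\emph{Sufficiency.} Let $(L,h,\phi)$ be the triple of the non-singular sextic
given by (1). We may assume $m\ge1$. We construct a frame $x$ of length $m$ in
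$A$ that has a lift $e$ and satisfies
\begin{equation}\label{eq:goal}
v=x_1+\dots+x_r\ \text{ in type I},\qquad
v\notin\br{x_1,\dots,x_m}\ \text{ in type II with }l>0.\tag{F}
\end{equation}
By (1) and Proposition~\ref{prop:dictionary}, $v=0$ exactly when $l=0$ or the
type is I with $r=0$.

\emph{Case 1: type II with $l>0$.} Since $v\ne0$, the space $A$ has an orthogonal
basis. Its elements have $q=\pm\frac12$, and their sum is $v$. By (2) we have
$a>2m$. Among any three basis elements two have the same value of $q$, so we can
choose $m$ disjoint pairs with equal values. Their sums form a frame, which
satisfies~\eqref{eq:goal} because a basis element is left over. It has a lift by
Theorem~\ref{thm:lift}(b).

\emph{Case 2: type I with $\ood>0$.} Here $\rho>a$, so every frame has a lift.
By (2) and (3), $a$ is even and at least $2m$. Some $u\in A$ has $q(u)=1$:
for $r=0$ the form $q$ is integral and non-zero; for $r=1$ take $u=v$; for
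$r\ge2$ we have $a\ge4$ and can argue as in Case~1.

Let $W\ni u$ be a maximal subspace on which $b$ vanishes. Then $W=W^\perp$, for
otherwise $W^\perp/W$ would have dimension at least two and would contain a
non-zero $b$-isotropic vector. Hence $v\in W$ and $\dim W=a/2\ge m$. The
restriction $q|_W$ is a non-zero linear form, so $W$ has a basis that is a frame.
The sum of the first $r$ basis elements has the same value of $q$ as $v$, and it
vanishes if and only if $v$ does. After a linear automorphism of $W$ preserving
$q$, this sum therefore equals $v$. Take the first $m$ basis elements.

\emph{Case 3: $l=0$, or type I with $\ood=0$.} We list roots of $\Lambda$.
If $l=0$, then $\Lambda\cong U\oplus E_8$ and $m\le5$. Choose among a root of $U$
and four pairwise non-adjacent simple roots of $E_8$.

In type I, conditions (4) and (2) give $a=2r+2$ and $m\le r+1$. If $r=0$, then
$\Lambda\cong U$, and we take a root of $U$. If $r\ge1$, then $\Lambda$ is odd,
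so it has an orthogonal basis $u_0,\dots,u_{2r+1}$ with $u_0^2=1$ and $u_i^2=-1$
for $i>0$. The $r$ roots
\[
u_0-u_1-u_2-u_3,\qquad u_{2j}-u_{2j+1}\quad(2\le j\le r)
\]
have a characteristic sum. If $m=r+1$, add the root $u_2-u_3$. These roots are
pairwise orthogonal and independent modulo $2$.

It remains to lift $\gamma x$. The image of $h/2$ under $\gamma$ is orthogonal to
$\gamma x$ and pairs non-trivially with itself. So the characteristic element of
$A_M$ is not in the span of $\gamma x$, and Theorem~\ref{thm:lift}(b) gives a
lift $f$. By Lemma~\ref{lem:split} and Proposition~\ref{prop:type}, the tuples
$e$ and $f$ come from a real sextic with $m$ pairs of nodes. It has the
prescribed isotopy type by Lemma~\ref{lem:smoothing} and
Theorem~\ref{thm:smooth}(a). If $l=0$, it is of type~II. If $l>0$, it has the
prescribed dividing type and number of crossing pairs by \eqref{eq:goal} and
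Proposition~\ref{prop:dictionary}.
\end{proof}

\end{document}
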